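\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
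\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title[Fluctuations of the CLE Minkowski content]{Rate of convergence and fluctuations of the Minkowski content of the CLE gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller and Yuan proved that the renormalized area of the $\delta$-neighborhood of the $\CLE_\kappa$ gasket converges to the conformally covariant gasket measure. We show for every $\kappa\in(8/3,8)$ that the error is at most $\delta^{\omega+o(1)}$ in $L^2$, where $\omega=\min\{\kappa/4,\,d/2,\,8/\kappa-\kappa/32\}$ and $d$ is the dimension of the gasket. This exponent is optimal for all $\kappa\ge\kappa_1\approx3.77$. For $\kappa_1<\kappa<\kappa_2\approx6.79$, a range which contains $4$, $16/3$ and $6$, the rescaled error converges to a white noise whose intensity is a positive multiple of the gasket measure. For $\kappa<\kappa_1$ we obtain a two-term expansion with a remainder of order $\delta^{d/2}$.
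\end{abstract}

\maketitle
\parindent 0pt
\setlength{\parskip}{0.2cm}

\section{Introduction}

\subsection{Overview}

The \emph{conformal loop ensemble} $\CLE_\kappa$, $\kappa\in(8/3,8)$, is a conformally invariant random family of loops in a simply connected domain \cite{She,SW}. It describes the interfaces of critical planar models such as percolation ($\kappa=6$) and the FK-Ising model ($\kappa=16/3$). The points that no loop surrounds form its \emph{gasket}, also called the carpet when $\kappa\le4$. The gasket has dimension \cite{SSW,NW,MSWi}
\[ d=1+\frac2\kappa+\frac{3\kappa}{32}. \]
Miller and Schoug \cite{MS} constructed a conformally covariant measure on it. Miller and Yuan \cite{MY} then identified this measure with the Minkowski content of the gasket, and with the limits of several counting schemes. Their theorem is a law of large numbers and comes with no rate. Here we study the error in that law for the Minkowski content.

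Several earlier works are related. Lawler and Rezaei \cite{LR} constructed the Minkowski content of $\SLE$ from a one-point estimate with a power-law error and a two-point estimate, and we follow this general plan. Our one-point analysis uses the diffusion by which Lawler, Schramm and Werner \cite{LSW} and Schramm, Sheffield and Wilson \cite{SSW} computed the one-arm exponent. Its spectral gap $\kappa/4$ is known in physics as a correction-to-scaling exponent \cite{Ziff,XCZSD}. For $\kappa=6$ it also appears in Cardy's annulus formula, proved in \cite{SXZ}. Finally, it is familiar from branching processes and random self-similar sets that fluctuations become Gaussian when the spectral gap exceeds half of the growth exponent \cite{JN,CCH,IKM}. We find this transition for $\CLE$, and a second one which is caused by the double points of the loops.

\subsection{Main results}

Let $\Upsilon$ be the outermost gasket of a $\CLE_\kappa$ in a simply connected domain $D\subsetneq\C$, regarded as a closed set containing $\partial D$. Let $\CS$ be the family of closed dyadic squares contained in $D$. We write $A^\delta$ for the open $\delta$-neighborhood of a set $A$ and $|A|$ for its area. For $Q\in\CS$ let
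\[ \mu_\delta(Q)=\delta^{d-2}\,|(\Upsilon\cap Q)^\delta|. \]
By \cite[Theorem~1.2]{MY}, the measure $\mu$ of \cite{MS} can be normalized so that almost surely $\mu_\delta(Q)\to\mu(Q)$ for all $Q\in\CS$. We use this normalization. Set
\[ \kappa_1=\frac{16+8\sqrt{17}}{13}\approx3.768,\qquad \kappa_2=\frac{8\sqrt{39}-16}{5}\approx6.792, \]
\[ \omega=\min\Big\{\frac\kappa4,\ \frac d2,\ \frac8\kappa-\frac\kappa{32}\Big\}=\begin{cases}\kappa/4,&\kappa\le\kappa_1,\\ d/2,&\kappa_1\le\kappa\le\kappa_2,\\ 8/\kappa-\kappa/32,&\kappa\ge\kappa_2.\end{cases} \]

\begin{theorem}\label{th:rate}
Let $\kappa\in(8/3,8)$, $Q\in\CS$ and $\eps>0$. There are $c,C>0$ such that for all small $\delta$,
\[ c\,\delta^{d/2}\le\|\mu_\delta(Q)-\mu(Q)\|_{L^2}\le C\delta^{\omega-\eps}. \]
If $\kappa<\kappa_2$ and $\kappa\ne\kappa_1$, then $\eps=0$ is allowed. If $\kappa\ge\kappa_2$ and $\gamma>\omega$, then there is no sequence of $\delta\to0$ along which $\delta^{-\gamma}(\mu_\delta(Q)-\mu(Q))\to0$ in probability. In particular,
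\[ \|\mu_\delta(Q)-\mu(Q)\|_{L^2}=\delta^{\omega+o(1)}\quad\text{for every }\kappa\in[\kappa_1,8). \]
\end{theorem}

For example, $\omega=91/96$ when $\kappa=6$, and $\omega=15/16$ when $\kappa=4$ or $16/3$. By the Borel--Cantelli lemma the error is also almost surely $O(\delta^{\omega-\eps})$ along $\delta=2^{-k}$.

\begin{theorem}\label{th:clt}
Let $\kappa\in(\kappa_1,\kappa_2)$. There is a constant $\sigma=\sigma(\kappa)\in(0,\infty)$ such that for all $Q_1,\dots,Q_n\in\CS$,
\[ \Big(\Upsilon,\big(\delta^{-d/2}(\mu_\delta(Q_i)-\mu(Q_i))\big)_{i\le n}\Big)\longrightarrow\Big(\Upsilon,\big(\sigma\mathcal W(Q_i)\big)_{i\le n}\Big) \]
in law as $\delta\to0$. Given $\Upsilon$, the family $\mathcal W$ is centered Gaussian with covariance $\mu(Q\cap Q')$.
\end{theorem}

\begin{theorem}\label{th:two}
Let $\kappa\in(8/3,\kappa_1)$. There are random variables $\Lambda(Q)\in L^2$, $Q\in\CS$, and a constant $a_*=a_*(\kappa)$ such that
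\[ \|\mu_\delta(Q)-\mu(Q)-\delta^{\kappa/4}\Lambda(Q)\|_{L^2}=O(\delta^{d/2}),\qquad \E[\Lambda(Q)]=a_*\int_Q\CR(z,D)^{d-2-\kappa/4}\,dz, \]
where $\CR$ is the conformal radius. If $a_*=0$, then $\Lambda=0$.
\end{theorem}

Thus for $\kappa<\kappa_1$ the error has exact order $\delta^{\kappa/4}$ if $a_*\neq0$, and $\delta^{d/2}$ otherwise. We expect that $a_*\ne0$, because the corresponding coefficient in the law of the conformal radius is nonzero \cite{SSW}, but we have not proved this. We also do not treat the box counts and ball counts of \cite{MY}.

\subsection*{Outline}

We write the error as a stochastic integral along the exploration tree, which is recalled in Section~\ref{sec:prelim}. In Section~\ref{sec:one} we bound the contribution of one point to the integrand. This produces the exponent $\kappa/4$. Section~\ref{sec:two} bounds the second moment of the sum of these contributions. For $\kappa\le4$ this follows from Hadamard's formula. For $\kappa>4$ we construct a two-point supermartingale, which is where $8/\kappa-\kappa/32$ enters. Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:clt} the central limit theorem.

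\subsection*{Notation}

Throughout,
\[ \alpha=2-d,\qquad\alpha_4=\frac{(12-\kappa)(4+\kappa)}{8\kappa},\qquad b=\frac8\kappa-1,\qquad\beta=\min(b,1), \]
so that $\alpha_4-\alpha=8/\kappa-\kappa/32$. Points range over a fixed compact set $K\subseteq D$, which we enlarge slightly when needed, and $\delta$ is small. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\kappa$, $D$, $K$ and fixed exponents. A \emph{step function} is a finite linear combination of indicators of squares in $\CS$. We write $o_R(1)$ for a quantity whose upper limit as $\delta\to0$ tends to $0$ as $R\to\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The exploration tree}

We use the branching $\SLE_\kappa(\kappa-6)$ construction of $\CLE_\kappa$ \cite{She}. In $\D$, the branch aimed at $0$ is a radial Loewner chain $(g_s)$, $g_s'(0)=e^s$, with driving point $e^{iW_s}$ and force point $e^{iV_s}$, where $W=V+2\theta$ and
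\begin{equation}\label{eq:sde}
d\theta=\frac{\sqrt\kappa}2\,dB+\frac{\kappa-4}4\cot\theta\,ds,\qquad dV=-\cot\theta\,ds .
\end{equation}
For $\kappa\le4$ the integrals are principal values. For $\kappa\neq4$ the \emph{angle} $\theta$ is instantaneously reflected at $0$. For $\kappa=4$ we use the symmetric exploration, so $\theta$ is a Brownian motion in $(-\pi,\pi)$; our observables are invariant under reflection and we then write $\theta$ for $|\theta|$. In all cases the process is adapted to $B$. (For $\kappa\ne4$, $\cos\theta$ is a Jacobi diffusion.) We need the following facts; see \cite{She,SSW,SW,MSW}.

\begin{enumerate}[(a)]
\item The branch is killed when $\theta$ hits $\pi$. Its domain at that time is the \emph{hole} of the target, that is, the component of the complement of $\Upsilon$ containing it.
\item While $0<\theta<\pi$, the branch follows a loop, whose remainder is a chordal $\SLE_\kappa$ from the tip to the force point. At a stopping time with $\theta=0$, the loops in the remaining domain form a $\CLE_\kappa$, wherever the tip is.
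\item Branches with different targets agree until the targets are separated. Afterwards they are conditionally independent.
\item Each branch is a continuous curve in $\Upsilon$. It consists of countably many $\SLE_\kappa$ type pieces and, for $\kappa\le4$, $\SLE_{16/\kappa}$ type trunks. By \cite{RS} its Hausdorff dimension in $D$ is therefore at most $\max(1+\kappa/8,1+2/\kappa)<d$.
\end{enumerate}

Fix a dense sequence $(y_n)$ in $D$. At stage $n$ we trace the part of the branch to $y_n$ which has not yet been traced, in its radial time. Let $T_n$ be the time at which this stage ends. Concatenating the stages gives one Brownian motion $B$ with filtration $(\CF_t)$, and we let $\eta_t$ be the tip at time $t$. Every square integrable function $X$ of the exploration can be written as $\E[X]+\int\xi_t\,dB_t$. We call $\xi$ the \emph{integrand} of $X$, and for any process $\xi$ we put $\|\xi\|^2=\E\int\xi_t^2\,dt$.

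Let $D_t(z)$ be the domain of the branch to $z$ at time $t$, let $r_t(z)$ be its conformal radius at $z$, and let $\theta_t(z)$ be the angle of this branch. Call $z$ \emph{active} if $D_t(z)$ contains the current target. Let $Z_t$ map the active domain conformally onto $\h$, sending the tip to $0$ and the force point to $\infty$. For active $z$ set
\[ \zeta_t=-1/Z_t,\qquad P_t=\im\zeta_t,\qquad S_t=\sin\theta_t=P_t/|\zeta_t|,\qquad \varsigma_t=P_tS_t^{\beta-1}, \]
with $Z_t$ scaled so that $P_t=1/2$ at the target. For inactive $z$ set $P_t=\varsigma_t=0$. Then $\theta_t(z)$ has diffusion coefficient $\sqrt\kappa P_t(z)$. The Loewner equation gives
\begin{equation}\label{eq:hadamard}
d\log r_t(z)=-4P_t(z)^2\,dt,\qquad dG_t(z,z')=-4P_t(z)P_t(z')\,dt,
\end{equation}
where $G_t$ is the Green's function of $D_t(z)$. The second identity is Hadamard's formula.

\subsection{The angle diffusion}

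The semigroup $(\CP_s)$ of the killed diffusion \eqref{eq:sde} is symmetric for the finite measure $m(d\theta)=\sin^{1-b}\theta\,d\theta$. In the variable $u=\sin^2(\theta/2)$ its generator is $\frac\kappa8[u(1-u)\partial_u^2+(1-\frac b2)(1-2u)\partial_u]$. Its orthonormal eigenfunctions are therefore
\[ \phi_j(\theta)=c_j\cos^b(\theta/2)\,J_j(\cos\theta),\qquad \CP_s\phi_j=e^{-\lambda_js}\phi_j,\qquad \lambda_j=\alpha+\frac\kappa8j(j+1), \]
where $J_j$ is the Jacobi polynomial with parameters $(-b/2,b/2)$ and $c_j>0$. The suprema of $|\phi_j|/\phi_0$ and of $S^{1-\beta}|\phi_j'|$ grow polynomially in $j$. So the transition density with respect to $m$ is $\lesssim e^{-\alpha s}\phi_0(\theta)\phi_0(\theta')$ for $s\ge1/2$, and is comparable to this for large $s$. Let $\tau_z(\rho)=\inf\{t:r_t(z)\le\rho\}$. Then
\begin{equation}\label{eq:arm}
\p[\tau_z(\rho)<\infty]\lesssim\rho^\alpha,\qquad \p[\tau_z(\rho)<\infty,\ \theta_{\tau_z(\rho)}(z)\in\cdot\,]\lesssim\rho^\alpha m,
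\end{equation}
the second bound holding for small $\rho$.

\begin{lemma}\label{le:one}
We have $\|\varsigma(z)\one\{\rho/2<r(z)\le\rho\}\|^2\lesssim\rho^\alpha$. If $R\rho$ is small and we restrict further to the times with $|\eta_t-z|>R\rho$, then the bound improves to $R^{-c}\rho^\alpha$ for some $c>0$.
\end{lemma}

\begin{proof}
In the radial time $s$ of $z$ we have $\varsigma^2dt=\frac14S^{2\beta-2}ds$. The Green's function of \eqref{eq:sde} with respect to $m$ is bounded, and $S^{2\beta-2}\in L^p(m)$ for some $p>1$. The first claim now follows from \eqref{eq:arm}. By H\"older's inequality, the second follows once we show that the radial time spent after $\tau=\tau_z(\rho)$ with $|\eta_t-z|>R\rho$ is $O(R^{-1/2})$. At these times $P_t$, extended by zero, is subharmonic in $B(z,R\rho)$. Hence $P_t(z)$ is at most the mean of $P_t$ over $\partial B(z,R\rho/2)$. By \eqref{eq:hadamard}, the radial time in question is at most the mean of $G_\tau(z,\cdot)$ over this circle. This is $O(R^{-1/2})$ by the Beurling estimate.
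\end{proof}

\subsection{A Lipschitz observable}

For a closed set $A$ let
\[ \Phi_{z,\delta}(A)=|A^\delta\cap B(z,\delta/2)|\,/\,|B(z,\delta/2)|. \]
This depends only on $A\cap B(z,3\delta/2)$, and is invariant under rotations of $A$ about $z$. We write $\Phi_{z,\delta}=\Phi_{z,\delta}(\Upsilon)$. Its value is unchanged if $\Upsilon$ is replaced by the complement of the hole of $z$, because each ball $B(y,\delta)$ with $y\in B(z,\delta/2)$ contains $z$.

\begin{lemma}\label{le:lip}
For all $A$ and $\eps\le1/2$ we have $|(A^{(1+\eps)\delta}\setminus A^{(1-\eps)\delta})\cap B(z,\delta/2)|\lesssim\eps\delta^2$. Hence $\Phi_{z,\delta}$ is $O(1/\delta)$-Lipschitz for the Hausdorff distance.
\end{lemma}

\begin{proof}
Split $A\cap B(z,2\delta)$ into boundedly many pieces $A_i$, each contained in a ball of radius $\delta/4$. The dilation of $A_i^{(1-\eps)\delta}$ by a factor $1+8\eps$ about the center of that ball contains $A_i^{(1+\eps)\delta}$.
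\end{proof}

For a step function $f$ let $\wt\mu_\delta(f)=\delta^{-\alpha}\int f(z)\Phi_{z,\delta}\,dz$. Then $|\mu_\delta(Q)-\wt\mu_\delta(\one_Q)|\le\delta^{-\alpha}|\Upsilon^\delta\cap(\partial Q)^\delta|$. By \eqref{eq:arm} and Minkowski's inequality,
\begin{equation}\label{eq:smooth}
\|\mu_\delta(Q)-\wt\mu_\delta(\one_Q)\|_{L^1}\lesssim\delta,\qquad\|\mu_\delta(Q)-\wt\mu_\delta(\one_Q)\|_{L^2}\lesssim\delta^{d/2}.
\end{equation}

\subsection{The gasket measure}\label{sec:measure}

We use two properties of $\mu$. First, almost surely $\mu$ vanishes on every compact subset of $D$ of Hausdorff dimension less than $d$. This follows from the bounds on the mass of balls in \cite[Proposition~1.4]{MY}. Second, $\mu$ is conformally covariant with exponent $d$ and has the following Markov property \cite[Theorem~1.2]{MS}. Let $U\subseteq D$ be simply connected and open. Remove from it the closure of the union of the loops not contained in $U$ and their interiors, and let $O$ be a component of what remains. Given the loops and the measure outside $O$, the loops in $O$ form a $\CLE_\kappa$, and $\mu|_O$ is its gasket measure.

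\section{One-point estimates}\label{sec:one}

A \emph{state} of the branch to $z$ is a triple $(F,V,\theta)$. Here $F$ maps $\D$ conformally onto the current domain, with $F(0)=z$ and $r=F'(0)>0$. Let $h(F,V,\theta)$ be the expectation of $\Phi_{z,\delta}$ when the branch starts from this state. It does not depend on $V$ if $\theta\in\{0,\pi\}$. We write $S=\sin\theta$, and $|\partial_\theta\,\cdot|$ denotes the local Lipschitz constant in $\theta\in(0,\pi)$ for fixed $F$ and $V$.

For $y\in B(z,\delta/2)$ with $B(y,\delta)\subseteq F(\D)$, let $\CK_y=F^{-1}(B(y,\delta))$. Let $\CK$ be the union of these sets, and let $\ell=\dist(e^{iW},\CK)\le1$. If $\CK$ is empty, then $h=1$ and we set $\ell=1$.

\begin{proposition}\label{pr:one}
There are constants $C_0$, $a_0>0$ and $a_1$, with $a_1=0$ for $\kappa\ge4$, such that the following hold for every $\gamma<1$, uniformly over all states.
\begin{enumerate}[(i)]
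\item If $r\ge C_0\delta$, then $h=\sum_{j=0}^1a_j(\delta/r)^{\lambda_j}\phi_j(\theta)+e$, where $|e|+S^{1-\beta}|\partial_\theta e|\lesssim(\delta/r)^{\alpha+\gamma}$.
\item If $r\le C_0\delta$ and $\ell>0$, then $|\partial_\theta h|\lesssim S^{\beta-1}\ell^{-\beta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the hole of $0$ for the branch in $\D$, so that $h=\E[\Phi_{z,\delta}(\C\setminus F(U))]$.

\emph{Step 1: changing the map.} Suppose that $r/\delta$ is large, and that $F,\wt F$ have the same value and derivative at $0$. Then
\begin{equation}\label{eq:shape}
|h(F,V,\theta)-h(\wt F,\wt V,\theta)|\lesssim(\delta/r)^{1+\alpha}\Big(|V-\wt V|+r^{-1}\sup_{|u|\le1/2}|F-\wt F|\Big).
\end{equation}
Indeed, the observable vanishes unless $\CR(0,U)\le6\delta/r$, which has probability $O((\delta/r)^\alpha)$. It depends only on the part of $U$ in $\{|u|\lesssim\delta/r\}$, where $|F-\wt F|\le4|u|^2\sup_{|u|\le1/2}|F-\wt F|$. So Lemma~\ref{le:lip} gives \eqref{eq:shape} when $V=\wt V$. By the rotation invariance of $\Phi_{z,\delta}$, adding $v$ to $V$ has the same effect as replacing $F(u)$ by $z+e^{-iv}(F(e^{iv}u)-z)$. This gives the general case.

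Now suppose that $r\le C_0\delta$. Let $p\in B(y,\delta)\subseteq F(\D)$ with $y\in B(z,\delta/2)$, and let $t=\dist(p,\partial F(\D))\lesssim\delta$. To go from $p$ to $z$, first move a distance $\min(t/2,|p-y|)$ towards $y$ and then stay inside $B(y,\delta)$. This shows that the hyperbolic distance from $p$ to $z$ is at most $\log(\delta/t)+O(1)$. Hence $1-|F^{-1}(p)|\gtrsim t/\delta$ and $|(F^{-1})'(p)|\gtrsim1/\delta$. Let $\psi$ be holomorphic on $\CK$ with $|\psi(u)-u|\le\eps$. By the theorems of Koebe and Rouch\'e,
\[ B(y,(1+C\eps)\delta)\subseteq F(U)\ \Longrightarrow\ \psi(\CK_y)\subseteq U\ \Longrightarrow\ B(y,(1-C\eps)\delta)\subseteq F(U). \]
By Lemma~\ref{le:lip} we conclude that
\begin{equation}\label{eq:shape2}
\text{replacing each $\CK_y$ by $\psi(\CK_y)$ changes the observable by $O(\eps)$.}
\end{equation}

\emph{Step 2: the expansion.} Let $p_T(\theta)$ be the value of $h$ for $F(u)=z+e^T\delta u$. By the Markov property and \eqref{eq:shape}, for large $T$ and $s\in[0,1]$,
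\begin{equation}\label{eq:renewal}
\|p_T-\CP_sp_{T-s}\|_\infty\lesssim e^{-(1+\alpha)T}.
\end{equation}
If $\lambda_j<1+\alpha$, this shows that $e^{\lambda_jT}\int p_T\phi_j\,dm$ converges to a limit $a_j$, with error $O(e^{(\lambda_j-1-\alpha)T})$. This applies to $j=0$, and to $j=1$ when $\kappa<4$. On the orthogonal complement of these modes, $\CP_1$ has norm at most $e^{-1-\alpha}$. Iterating \eqref{eq:renewal} therefore gives
\[ \Big\|p_T-\sum_{j=0}^1a_je^{-\lambda_jT}\phi_j\Big\|_{L^2(m)}\lesssim Te^{-(1+\alpha)T}. \]
We have $a_0>0$ because $p_T\ge\CP_{T+1}1$. By the bounds on the eigenfunctions, $\CP_1p_{T-1}$ has the expansion claimed in (i), including the derivative bound, where $T=\log(r/\delta)$. It remains to estimate $h-\CP_1p_{T-1}$.

\emph{Step 3: a common setting.} In case (i), put $A=e^{-(1+\alpha)T}$, replace $\ell$ by $1$, and let $\mathcal G=h-\CP_{1-s}p_{T-1}$ on the states reached at time $s\le1$. In case (ii), put $A=1$ and $\mathcal G=h$. In both cases $\mathcal G$ is a martingale along the branch and $|\mathcal G|\lesssim A$. (In case (i), apply \eqref{eq:shape} at $s=1$.) We must show that at time $0$
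\begin{equation}\label{eq:grad}
|\partial_\theta\mathcal G|\lesssim AS^{\beta-1}\ell^{-\beta}.
\end{equation}
In case (ii), changing $\theta$ by $\eps$ amounts to applying an automorphism of $\D$ which is within $O(\eps/S)$ of the identity. So \eqref{eq:shape2} gives $|\partial_\theta h|\lesssim1/S$, and we may assume that $S/\ell$ is small.

Suppose that two branches start from the same $F$, run for the same time $s$, and then have the same angle. Their values of $\mathcal G$ satisfy
\begin{equation}\label{eq:compare}
|\mathcal G-\wt{\mathcal G}|\lesssim A\Big(|V_s-\wt V_s|+\ell^{-2}\int_0^s|e^{iW}-e^{i\wt W}|\Big),
\end{equation}
and the first term can be dropped if the common angle is $0$ or $\pi$. In case (ii) we assume here that $s/\ell^2$ is small and that both driving points stay at distance at least $\ell/2$ from $\CK$. To see \eqref{eq:compare}, apply Gr\"onwall's inequality to the Loewner equation. It bounds $|g_s^{-1}-\wt g_s^{-1}|$ on $\frac12\D$ in case (i), and $|g_s-\wt g_s|$ on $\CK$ in case (ii), by a multiple of the integral term. Then use \eqref{eq:shape} or \eqref{eq:shape2}.

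\emph{Step 4: angles near $0$ and $\pi$.} Let $\mathcal G^\partial(F)$ be the value of $\mathcal G$ when $\theta$ is replaced by the nearer of $0$ and $\pi$. We claim that
\begin{equation}\label{eq:osc}
|\mathcal G(F,V,\theta)-\mathcal G^\partial(F)|\lesssim A(S/\ell)^\beta,
\end{equation}
where in case (i) we consider states reached by time $1/4$.

Consider case (i). Since $\mathcal G$ vanishes when the branch is killed, $|\mathcal G|\lesssim A\,\CP_{1/2}1\lesssim A(\pi-\theta)^b$. This settles $\theta\ge\pi/2$. For $\theta<\pi/2$, couple the branch with one started from angle $0$, so that the angles stay ordered. Let $\varrho$ be the first time that the larger angle is $0$. Both angles then vanish, so \eqref{eq:compare} and optional stopping bound the left side of \eqref{eq:osc} by $CA\,\E[\varrho\wedge1]$. The scale function is comparable to $\theta^b$ and $m$ is finite. Hence the probability of reaching $\pi/2$ before $0$, and the expected exit time of $(0,\pi/2)$, are both $O(\theta^b)$.

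In case (ii), run the branch until its angle hits $\{0,\pi\}$. Up to then it is a chordal $\SLE_\kappa$ between two points at distance $2S$. The diameter $\Delta$ of its hull satisfies $\p[\Delta\ge t]\lesssim(S/t)^b$ by \cite{AK}. If $\Delta\le c\ell$, then the angle exits at the nearer endpoint and the Loewner map moves $\CK$ by $O(\Delta^2/\ell)$. By \eqref{eq:shape2}, the left side of \eqref{eq:osc} is $\lesssim\E[\min(1,\Delta^2/\ell^2)]\lesssim(S/\ell)^b$, since $b<2$.

\emph{Step 5: mirror coupling.} Start two branches from $(F,V,\theta)$ and $(F,V,\wt\theta)$ with $|\theta-\wt\theta|=\eps\ll S$, and drive them by $B$ and $-B$. Let $Y_s=|\theta_s-\wt\theta_s|$. For a small constant $c$, let $\varrho$ be the minimum of $c^2S^2$ and the exit time of $Y$ from $(0,cS)$. The sum of the two angles has no martingale part, so until $\varrho$ both stay within $S/2$ of $\theta$. The process $Y$ is a multiple of a Brownian motion plus a drift $O(Y/S^2)$. Optional stopping for $Y$ and $Y^2$ gives $\E[Y_{s\wedge\varrho}]\lesssim\eps$ and $\E[\varrho]\lesssim\eps S$. Therefore
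\[ \p[Y_\varrho>0]\lesssim\eps/S,\qquad\E\int_0^\varrho Y_s\,ds\lesssim\eps S^2. \]
Also $|V_s-\wt V_s|\lesssim S^{-2}\int_0^sY$. On $\{Y_\varrho=0\}$, \eqref{eq:compare} gives $|\mathcal G-\wt{\mathcal G}|\lesssim AS^{-2}\int_0^\varrho Y$. On $\{Y_\varrho>0\}$ we have $|\mathcal G-\wt{\mathcal G}|\lesssim A(S/\ell)^\beta$. This is trivial if $S\asymp1$. Otherwise, apply \eqref{eq:osc} to both branches and compare the two values of $\mathcal G^\partial$ by \eqref{eq:compare}. Taking expectations proves \eqref{eq:grad}.
\end{proof}

We now turn Proposition~\ref{pr:one} into a bound on integrands. For $\gamma\in(0,1)$ let
\begin{equation}\label{eq:w}
w_t(y)=\delta^{-\alpha}\min\big(1,\delta/r_t(y)\big)^{\alpha+\gamma}\varsigma_t(y).
\end{equation}

\begin{definition}\label{de:order}
A jointly measurable family $X(z)=X^\delta(z)$, $z\in K$, has \emph{order} $\gamma$ if $|\E[X(z)]|\lesssim\delta^\gamma$, $\E[X(z)^2]\lesssim\delta^{-\alpha}$, and the integrands satisfy
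\[ |\xi_t(z)|\lesssim\delta^{-2}\int_{B(z,3\delta)}w_t(y)\,dy\quad\text{whenever }|z-\eta_t|>3\delta. \]
\end{definition}

\begin{lemma}\label{le:order}
Let $X(z)=\sum_ic_i\delta_i^{-\alpha}\Phi_{z,\delta_i}$, with boundedly many terms, bounded $c_i$, $\sum c_i=0$ and $\delta\lesssim\delta_i\le\delta$. Then $X$ has order $\gamma$ for each $\gamma<1$ with $\gamma\le\kappa/4$. If moreover $a_1\sum c_i\delta_i^{\kappa/4}=0$, then it has order $\gamma$ for each $\gamma<1$.
\end{lemma}

\begin{proof}
The moment bounds follow from Proposition~\ref{pr:one}(i) and \eqref{eq:arm}. Consider a time interval on which $0<\theta<\pi$ and $|z-\eta_t|>3\delta$. By Lemma~\ref{le:lip} and \eqref{eq:shape2}, the evolution of $F$ and $V$ changes $h$ at a locally bounded rate. So only $\theta$ contributes to the quadratic variation, and $|\xi_t(z)|\le\sqrt\kappa P_t(z)|\partial_\theta\E[X(z)\mid\CF_t]|$.

If $r\ge C_0\delta$, the leading terms in Proposition~\ref{pr:one}(i) cancel, and $|\xi_t(z)|\lesssim w_t(z)$. This suffices by Harnack's inequality. If $r\le C_0\delta$, we bound the terms separately, and those with $r\ge C_0\delta_i$ are again $O(w_t(z))$. For the others, scale $\zeta$ so that $P(z)=1$, and write $\delta$ for $\delta_i$. By Proposition~\ref{pr:one}(ii) it is enough to prove
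\begin{equation}\label{eq:submean}
S(z)^{\beta-1}\ell^{-\beta}\lesssim\delta^{-2}\int_{B(z,3\delta)}\varsigma(y)\,dy.
\end{equation}
The function $v=\varsigma^{1/\beta}=|\zeta|^{1/\beta}\sin\arg\zeta$, extended by zero, is subharmonic in $B(z,3\delta)$. Let $v^*=\sup_{B(z,2\delta)}v$. The Hardy--Littlewood inequality for powers of nonnegative subharmonic functions bounds $(v^*)^\beta$ by a multiple of the right side of \eqref{eq:submean}. Since $v(z)^\beta=S(z)^{\beta-1}$, we may assume $\ell<1/2$.

We have $|\zeta(F(u))-\overline{\zeta(z)}|=2/|e^{iW}-u|$. So there are a ball $B(y,\delta)\subseteq F(\D)$, $y\in B(z,\delta/2)$, and a point $p$ in it with $|\zeta(p)-\zeta(z)|\ge1/\ell$. Let $t(\cdot)$ be the distance to $\partial F(\D)$. On $B(z,3\delta/2)$, the Schwarz lemma and the Beurling estimate give
\[ |\zeta|^{1/\beta-1}|\zeta'|\lesssim v/t\lesssim v^*(\delta t)^{-1/2}. \]
At the point $p+s(z-p)$ we have $t\ge s\delta/2$. Integrating along the segment from $z$ to $p$, we get $\ell^{-1}|\zeta(z)|^{1/\beta-1}\lesssim v^*$. As $|\zeta(z)|=1/S(z)$, this proves \eqref{eq:submean}.
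\end{proof}

\section{Two-point estimates and the rate of convergence}\label{sec:two}

The aim of this section is the following estimate for the process \eqref{eq:w}.

\begin{proposition}\label{pr:two}
Let $\gamma\in(0,1)$ and $\omega_\gamma=\min(\gamma,d/2,\alpha_4-\alpha)$. For every $\eps>0$,
\[ \Big\|\int_Kw(y)\,dy\Big\|\lesssim\delta^{\omega_\gamma-\eps}. \]
If $\kappa<\kappa_2$ and $\gamma\ne d/2$, then $\eps=0$ is allowed. If $\kappa<\kappa_2$ and $\gamma>d/2$, then
\begin{equation}\label{eq:tip}
\Big\|\int_{K\setminus B(\eta,R\delta)}w(y)\,dy\Big\|=o_R(1)\,\delta^{d/2}.
\end{equation}
\end{proposition}

\subsection{Simple loops}

\begin{proof}[Proof of Proposition~\ref{pr:two} for $\kappa\le4$]
Here $\varsigma=P$. Let $I_\rho(t)=\int_K\one\{r_t(y)\le\rho\}P_t(y)\,dy$. Expand $\|I_\rho\|^2$ as an integral over pairs $y,y'$. By symmetry we may assume that $\tau_{y'}(\rho)\le\tau:=\tau_y(\rho)$. Hadamard's formula gives
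\[ \|I_\rho\|^2\le\frac12\int_K\E\Big[\one_{\tau<\infty}\int_{D_\tau(y)}\one\{r_\tau(y')\le\rho\}\,G_\tau(y,y')\,dy'\Big]dy. \]
Up to a constant, the inner integral is at most the expected time that Brownian motion spends within distance $\rho$ of $\partial D_\tau(y)$ before it exits. From any such point it exits within time $\rho^2$ with probability bounded below. So the inner integral is $O(\rho^2)$, and $\|I_\rho\|^2\lesssim\rho^{2+\alpha}$. By the Beurling estimate, the pairs with $|y-y'|\ge R'\rho$ contribute only $O(R'^{-1/2}\rho^{2+\alpha})$. Summing over $\rho=2^j\delta\lesssim1$, $j\ge0$,
\begin{equation}\label{eq:sum}
\Big\|\int_Kw\Big\|\lesssim\sum_\rho\delta^\gamma\rho^{-\alpha-\gamma}\|I_\rho\|\lesssim\delta^\gamma\sum_\rho\rho^{d/2-\gamma}.
\end{equation}
This proves the first two claims.

For \eqref{eq:tip}, fix $j$ and restrict $I_\rho$ to the points with $|y-\eta_t|\ge R\delta$. The pairs with $|y-y'|\ge R'\rho$ are bounded as above. The others contribute $R'^2o_R(1)\rho^{2+\alpha}$ by Cauchy--Schwarz and Lemma~\ref{le:one}. As $R'$ is arbitrary, the restricted $I_\rho$ has norm $o_R(1)\rho^{1+\alpha/2}$. Dominated convergence in \eqref{eq:sum} finishes the proof.
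\end{proof}

\subsection{Non-simple loops}

Now let $\kappa\in(4,8)$, so that $\beta=8/\kappa-1<1$. Note that $\alpha_4\le5/4$ exactly when $\kappa\ge6$.

\begin{lemma}\label{le:lyap}
Let $\alpha<x<\min(5/4,\alpha_4)$. For distinct $z_1,z_2\in K$,
\[ \E\int\big(r_t(z_1)r_t(z_2)\big)^{-x}\varsigma_t(z_1)\varsigma_t(z_2)\,dt\lesssim|z_1-z_2|^{\alpha-2x}. \]
\end{lemma}

\begin{proof}
We follow the common branch of $z_1$ and $z_2$ until they are separated or killed. A subscript $j$ denotes evaluation at $z_j$. Between zeros of the angle we can rescale $Z$ and time so that $dZ=2\,dt/Z-\sqrt\kappa\,dB$. After a reflection, $\theta_j=\arg Z_j$. Write $\zeta_j=X_j+iP_j$, and let
\[ q=\frac{4\im Z_1\im Z_2}{|Z_1-\overline Z_2|^2},\qquad\varphi=\arg(Z_1-\overline Z_2)\in(0,\pi). \]
Thus $q$ is a decreasing function of the hyperbolic distance between the two points. It\^o's formula gives
\begin{equation}\label{eq:ito}
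\begin{aligned}
d\log Z_j&=(2-\tfrac\kappa2)\zeta_j^2\,dt+\sqrt\kappa\,\zeta_j\,dB,& d\log\im Z_j&=-2|\zeta_j|^2dt,\\
d\log(Z_1-\overline Z_2)&=-2\zeta_1\overline\zeta_2\,dt,& d\log q&=-2|\zeta_1-\zeta_2|^2dt.
\end{aligned}
\end{equation}
In particular $d\theta_j=(\kappa-4)P_j^2\cot\theta_j\,dt+\sqrt\kappa P_j\,dB$. All drifts are homogeneous of degree two in $(\zeta_1,\zeta_2)$. So we change time, and from now on divide the $\zeta_j$ by $|\zeta_1-\overline\zeta_2|$. Then
\[ (X_1-X_2)^2+(P_1+P_2)^2=1,\qquad q=4P_1P_2,\qquad|\zeta_1-\zeta_2|^2=1-q. \]
Set $k=(|\zeta_1|+|\zeta_2|)^{-1}\le1$ and $\Pi=k^2|\zeta_1\zeta_2|\le1$. We have
\begin{equation}\label{eq:integrand}
\varsigma_1\varsigma_2\asymp q^\beta\,\Pi^{1-\beta}k^{2\beta-2}.
\end{equation}
The \emph{rate} of a positive process will mean its drift divided by its value. We construct a supermartingale, valid for small $q$, whose drift dominates the integrand.

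\emph{Step 1: a one-point supersolution.} Choose $a,p>0$ such that, with $\lambda=a+\beta$,
\[ a<4/\kappa,\qquad a\le1-\beta,\qquad\tfrac\kappa2p(p-\beta)<2\lambda,\qquad4x<2\lambda+\tfrac\kappa2p. \]
For $\kappa<6$ take $a=1-\beta$ and $p=6/\kappa$. For $\kappa\ge6$ take $a$ close to $4/\kappa$ and $p=\lambda$. For a positive function $f$, the rate of $r_1^{-x}(\im Z_1)^\lambda f(\theta_1)$ is $|\zeta_1|^2\mathcal Af/f$, where
\[ \mathcal Af=S^2\big(\tfrac\kappa2f''+(\kappa-4)\cot\theta\,f'+4xf\big)-2\lambda f. \]
For every real $n$,
\[ \mathcal AS^n=\big[(\tfrac\kappa2n(n-\beta)-2\lambda)\cos^2\theta+(4x-2\lambda-\tfrac\kappa2n)S^2\big]S^n. \]
(Such one-point functions are classical; see \cite{RS}.) For $n=p$ the bracket is negative on $[0,\pi]$. For $n=-a$ it is negative near $0$ and $\pi$, since $\frac\kappa2a\lambda<2\lambda$. So for large $C$ the function $f=S^{-a}g$ with $g=1+CS^{a+p}$ satisfies $\mathcal Af\le-cf$ for some $c>0$. This inequality involves only $g$, $Sg'$ and $S^2g''$, with bounded coefficients. It therefore persists, with a smaller $c$, if we replace $S^2$ by $S^2+\eps$ in the definition of $g$ for a small $\eps>0$. We may thus assume that $g$ is a smooth positive function of $S^2\in[0,1]$.

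\emph{Step 2: the main factor.} Let
\[ N_0=(r_1r_2)^{-x}q^\beta\,\Pi^a g(\theta_1)g(\theta_2). \]
We claim that $\log N_0$ has a bounded diffusion coefficient, and that for some $c>0$
\begin{equation}\label{eq:rate0}
\operatorname{rate}(N_0)\le-c+C\mathcal E,\qquad\mathcal E=\min(P_1+P_2,|\zeta_1|,|\zeta_2|).
\end{equation}
Let $L=\log|Z_1/Z_2|$ and $\upsilon=k(|\zeta_1|-|\zeta_2|)\in[-1,1]$. Then $\Pi=(2\cosh(L/2))^{-2}$. The first two derivatives of $\log\Pi$ in $L$ are $\upsilon$ and $-(1-\upsilon^2)/2$. By \eqref{eq:ito}, $L$ has diffusion coefficient $\sqrt\kappa(X_1-X_2)$ and drift $(2-\frac\kappa2)(|\zeta_1|^2-|\zeta_2|^2-2P_1^2+2P_2^2)$. The logarithms of $r_j$ and $g(\theta_j)$ have coefficients $O(P_j)$. Since $\upsilon(|\zeta_1|^2-|\zeta_2|^2)=\upsilon^2/k^2\ge\upsilon^2$ and $\kappa>4$,
\begin{align*}
\operatorname{rate}(N_0)&=-2\beta+a(2-\tfrac\kappa2)\frac{\upsilon^2}{k^2}+\tfrac\kappa2a^2\upsilon^2-\tfrac\kappa4a(1-\upsilon^2)+O(P_1+P_2)\\
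&\le-2\beta+\upsilon^2\big(\tfrac\kappa2a^2+(2-\tfrac\kappa2)a\big)+O(P_1+P_2).
\end{align*}
The main term is at most $\max(-2\beta,(\frac\kappa2a-2)\lambda)<0$. This gives \eqref{eq:rate0} with $P_1+P_2$ in place of $\mathcal E$.

Next suppose that $|\zeta_2|\le1/2$, so that $|\zeta_1|\asymp1$. Setting $\zeta_2=0$ in \eqref{eq:ito} changes the rate of $N_0$ by $O(|\zeta_2|)$. It turns this rate into that of $r_1^{-x}(\im Z_1)^\beta|Z_1|^ag(\theta_1)=r_1^{-x}(\im Z_1)^\lambda f(\theta_1)$. By Step~1, $\operatorname{rate}(N_0)\le-c+O(|\zeta_2|)$. By symmetry, \eqref{eq:rate0} follows.

\emph{Step 3: tip close to the force point.} Let $\nu=\min(1,2\beta)>\beta$. Note that $k=|Z_1-\overline Z_2|/(|Z_1|+|Z_2|)$. For small $k$ we have $\zeta_1,\zeta_2=\pm\frac1{2k}+O(1)$, with the same sign. So \eqref{eq:ito} shows that $k^\nu$ has drift $\frac\kappa8\nu(\nu-\beta)k^{\nu-2}+O(k^{\nu-1})$ and diffusion coefficient $O(k^{\nu-1})$. These estimates also hold when $k$ is bounded below, as the coefficients are then bounded. Hence for small $\eps_1>0$ the process $N_1=N_0\exp(-\eps_1k^\nu)$ satisfies
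\begin{equation}\label{eq:rate1}
\operatorname{rate}(N_1)\le-c_1k^{\nu-2}+C_1\mathcal E
\end{equation}
with $c_1>0$, and its logarithm has diffusion coefficient $O(k^{\nu-1})$.

\emph{Step 4: absorbing $\mathcal E$.} When $q$ is small and $\mathcal E$ is not, the tip and the force point are both visible from one of the points. The force point then moves at a definite speed, and we exploit this through $\varphi$. Consider the bounded processes
\[ H_1=\varphi X_2/|\zeta_2|=-\varphi\cos\theta_2,\qquad H_2=-\varphi X_1/|\zeta_1|=\varphi\cos\theta_1. \]
We have $d\varphi=2(P_2X_1-P_1X_2)\,dt$ and $X_2^2/|\zeta_2|\ge|\zeta_2|-P_2$. So $H_1$ has drift at most $-2P_1|\zeta_2|+CP_2/k$ and diffusion coefficient $O(P_2)$. The same holds for $H_2$ with the indices exchanged. In our normalization $P_1=e^{-L}\im Z_1/|Z_1-\overline Z_2|$. So $\log P_1$ has drift $O(1/k)$ and bounded diffusion coefficient, and so does $\log P_2$.

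Given $\eps_2>0$, choose a smooth $\chi\colon(0,1]\to[0,1]$ which equals $1$ near $0$, vanishes on $[\eps_2,1]$, and whose first two derivatives in the logarithmic variable are bounded by $\eps_2$. Then $H=\chi(P_2)H_1+\chi(P_1)H_2$ has diffusion coefficient $O(\eps_2)$, and its drift is at most
\[ -2\chi(P_2)P_1|\zeta_2|-2\chi(P_1)P_2|\zeta_1|+C\eps_2/k. \]
Choose $q_0$ so small that $\chi=1$ on $(0,\sqrt{q_0}]$, and suppose that $q\le q_0$. If $P_1\ge P_2$, then $\chi(P_2)=1$ and $2P_1|\zeta_2|\ge\mathcal E^2$. The other case is symmetric. So the drift of $H$ is at most $-\mathcal E^2+C\eps_2/k$. Take $M=C_1^2/c_1$, so that $C_1\mathcal E-M\mathcal E^2\le c_1/4$. Then take $\eps_2$ small. Since $1/k\le k^{\nu-2}$, it follows from \eqref{eq:rate1} that
\[ N=N_1e^{MH}\quad\text{satisfies}\quad\operatorname{rate}(N)\le-\tfrac{c_1}2k^{\nu-2}\quad\text{when }q\le q_0. \]

There is no additional term at the zeros of the angle. Indeed, $W$ and $V$ are It\^o processes because $\kappa>4$. Apart from $k^\nu$, each ingredient of $N$ is a smooth function of $W$, $V$ and the images of $z_1,z_2$ in $\D$, also at $W=V$. The factor $k$ is $\theta_1$ times a smooth positive function. Finally $\theta_1^\nu$ has no local time term at $0$, because $\nu>\beta$ and the scale function is comparable to $\theta_1^\beta$.

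\emph{Step 5: conclusion.} We have $N\asymp(r_1r_2)^{-x}q^\beta\Pi^a$. By \eqref{eq:integrand}, $a\le1-\beta$ and $\nu\le2\beta$, the integrand in the lemma is $\lesssim Nk^{\nu-2}$. Decrease $q_0$ so that $q>q_0$ initially for all $z_1,z_2\in K$. Let $\varrho$ be the time at which the decreasing process $q$ reaches $q_0$. At this time $r_1\asymp r_2\asymp|z_1-z_2|$ by Koebe's theorem. By localization and \eqref{eq:arm}, the times after $\varrho$ contribute at most
\[ C\,\E[N_\varrho\one_{\varrho<\infty}]\lesssim|z_1-z_2|^{\alpha-2x}. \]
Before $\varrho$ the hyperbolic distance between the points is bounded. So $r_1\asymp r_2\gtrsim|z_1-z_2|$ and $\varsigma_1\asymp\varsigma_2$. Summing Lemma~\ref{le:one} over dyadic scales gives the same bound for these times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:two} for $\kappa>4$]
Let $\alpha<x\le\alpha+\gamma$ with $x<\min(5/4,\alpha_4)$. Then $w\le\delta^{x-\alpha}r^{-x}\varsigma$. Also $\|w(y)\|^2\lesssim\delta^{-\alpha}$ by Lemma~\ref{le:one}. With Lemma~\ref{le:lyap} this gives
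\[ \E\int w_t(y)w_t(y')\,dt\lesssim\delta^{-\alpha}\min\big(1,\delta/|y-y'|\big)^{2x-\alpha}. \]
The integral over $K^2$ is $O(\delta^{2(x-\alpha)})$ if $x-\alpha<d/2$, and $O(\delta^d)$ if $x-\alpha>d/2$. We always have $\alpha+d/2<5/4$, and $\alpha+d/2<\alpha_4$ exactly when $\kappa<\kappa_2$. The first two claims follow. In the setting of \eqref{eq:tip} we take $x-\alpha>d/2$. The pairs with $|y-y'|\ge R'\delta$ then contribute $O(R'^{2+\alpha-2x}\delta^d)$, and the exponent of $R'$ is negative. The others contribute $R'^2o_R(1)\delta^d$, by Lemma~\ref{le:one} and dominated convergence over the scales.
\end{proof}

\subsection{The upper bounds}

Let $X$ have order $\gamma$. By Cauchy--Schwarz,
\[ \Big\|\int_{K\cap B(\eta,3\delta)}|\xi(z)|\,dz\Big\|^2\lesssim\delta^2\int_K\E[X(z)^2]\,dz\lesssim\delta^d. \]
Together with Proposition~\ref{pr:two} this gives, for every step function $f$,
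\begin{equation}\label{eq:L2}
\Big\|\int_K|\xi(z)|\,dz\Big\|+\Big\|\int f(z)X(z)\,dz\Big\|_{L^2}\lesssim\delta^{\omega_\gamma-\eps},
\end{equation}
with $\eps=0$ if $\kappa<\kappa_2$ and $\gamma\neq d/2$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:rate}]
Take $\gamma=\kappa/4$ if $\kappa<4$, and $\gamma\in(d/2,1)$ otherwise. Then $\omega_\gamma=\omega$. By Lemma~\ref{le:order} and \eqref{eq:L2}, $\|\wt\mu_\delta(f)-\wt\mu_{\delta/2}(f)\|_{L^2}\lesssim\delta^{\omega-\eps}$. So $\wt\mu_{2^{-k}\delta}(f)$ converges in $L^2$. By \eqref{eq:smooth} and \cite[Theorem~1.2]{MY} the limit is $\mu(f)$. Summing over $k$,
\begin{equation}\label{eq:rate}
\|\wt\mu_\delta(f)-\mu(f)\|_{L^2}\lesssim\delta^{\omega-\eps},
\end{equation}
with $\eps=0$ in the cases stated. Now use \eqref{eq:smooth} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Let $f=\one_Q$ and
\[ \Lambda_\delta=\frac{\wt\mu_\delta(f)-\wt\mu_{\delta/2}(f)}{(1-2^{-\kappa/4})\,\delta^{\kappa/4}}. \]
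For $\delta'\in[\delta/2,\delta]$, the combination $\delta^{\kappa/4}(\Lambda_\delta-\Lambda_{\delta'})$ satisfies both cancellation conditions of Lemma~\ref{le:order}. So its $L^2$ norm is $O(\delta^{d/2})$. Since $\kappa/4<d/2$, the $\Lambda_\delta$ converge to a limit $\Lambda(Q)$ with error $O(\delta^{d/2-\kappa/4})$. Summing over the scales $2^{-k}\delta$ and using \eqref{eq:smooth} gives the expansion. Proposition~\ref{pr:one}(i) gives the mean, with $a_*=a_1\phi_1(0)$, and $\phi_1(0)\neq0$. If $a_1=0$, then Lemma~\ref{le:order} and \eqref{eq:L2} give $\|\Lambda_\delta\|_{L^2}\lesssim\delta^{d/2-\kappa/4}$, so $\Lambda=0$.
\end{proof}

We record one more consequence. Let $\tau=\tau_z(\delta)$ and $M_j^\delta(z)=\delta^{-\alpha}\one_{\tau<\infty}\phi_j(\theta_\tau(z))$. For $t\le\tau$,
\begin{equation}\label{eq:Mj}
\E[M_j^\delta(z)\mid\CF_t]=\delta^{-\alpha}(\delta/r_t(z))^{\lambda_j}\phi_j(\theta_t(z)).
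\end{equation}
So $M_j^\delta$ has a positive order for $j\ge1$. By the proof of Lemma~\ref{le:order}, so does $a_0M_0^\delta(z)-\delta^{-\alpha}\Phi_{z,\delta}$. Hence, in $L^2$,
\begin{equation}\label{eq:modes}
\int fM_0^\delta\,dz\to a_0^{-1}\mu(f),\qquad\int fM_j^\delta\,dz\to0\quad(j\ge1).
\end{equation}

\section{Lower bounds}\label{sec:lower}

\subsection{The bound $\delta^{d/2}$}

The idea is that the loops in a pocket of diameter less than $\delta$ affect $\mu$ but not $\mu_\delta$.

\begin{lemma}\label{le:lower}
For every $\kappa\in(8/3,8)$, both $\mu_\delta(Q)-\mu(Q)$ and $\wt\mu_\delta(\one_Q)-\mu(Q)$ have variance $\gtrsim\delta^d$.
\end{lemma}

\begin{proof}
We first show that for a $\CLE_\kappa$ in any domain $O\ni z$ with $\mu(O)\in L^2$,
\begin{equation}\label{eq:varlow}
\Var\mu(O)\gtrsim\CR(z,O)^{2d}.
\end{equation}
Since $\phi_0$ is monotone, \eqref{eq:Mj} shows that at each time the integrands of all the $M_0^\delta(y)$ have the same sign. By \eqref{eq:modes} and approximation, integrals of nonnegative functions against $\mu$ have nonnegative covariances. Let $F\colon\D\to O$ be conformal with $F(0)=z$, and let $Q_0$ be a small square at the origin. Then $\mu(O)$ is the integral of $|F'|^d\gtrsim\CR(z,O)^d\one_{Q_0}$ against the gasket measure $\mu_\D$ in $\D$. So $\Var\mu(O)\gtrsim\CR(z,O)^{2d}\Var\mu_\D(Q_0)$. The last variance is positive, because $\mu_\D(Q_0)$ has positive mean and vanishes with positive probability.

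Now cut $Q$ into dyadic squares with side length in $(\delta/4,\delta/2]$, interiors $U_i$ and centers $z_i$. Apply the Markov property of Section~\ref{sec:measure} to $U_i$, and let $O_i$ be the component containing $z_i$, possibly empty. We have $\partial O_i\subseteq\Upsilon\cap Q$, and $O_i$ has diameter less than $\delta$. So neither $\Upsilon^\delta$ nor $(\Upsilon\cap Q)^\delta$ depends on the loops in $O_i$. Let $X$ be either of the two errors, and let $Y_i=\mu(O_i)-\E[\mu(O_i)\mid O_i]$. The $Y_i$ are centered and orthogonal, and $\E[XY_i]=-\E[Y_i^2]$. By Bessel's inequality and \eqref{eq:varlow},
\[ \Var X\ge\sum_i\E[Y_i^2]\gtrsim\sum_i\E[\CR(z_i,O_i)^{2d}]. \]
There are $\asymp\delta^{-2}$ terms, so it suffices to show that $\p[\CR(z_i,O_i)\ge c\delta]\gtrsim\delta^\alpha$.

With probability $\gtrsim\delta^\alpha$, the branch to $z_i$ reaches conformal radius $30\delta$ with angle in $(\pi/4,\pi/2)$, and its angle hits $0$ within the next unit of radial time. At that time its domain contains $U_i$ and carries a $\CLE_\kappa$. The uniformizing map $F$ of this domain satisfies $F(c'\D)\subseteq U_i$ for a fixed $c'>0$. With positive probability, the outermost loop around $0$ of a $\CLE_\kappa$ in $\D$ lies in $c'\D$. By local finiteness, the loops leaving $c'\D$ and their interiors then avoid a neighborhood of $0$. Mapping by $F$ gives the claim.
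\end{proof}

\subsection{Double points}

The next lemma completes the proof of Theorem~\ref{th:rate}.

\begin{lemma}
Let $\kappa\in(4,8)$ and $\gamma>\alpha_4-\alpha$. There is no sequence of $\delta\to0$ along which $\delta^{-\gamma}(\mu_\delta(Q)-\mu(Q))\to0$ in probability.
\end{lemma}

\begin{proof}
We use three results stated in \cite[Theorem~2.2, Lemmas~2.4 and~2.5]{MY}, the first of which is from \cite{AMY}.
\begin{enumerate}[(1)]
\item Let $U\Subset U'\Subset D$ be discs. Reveal the maximal arcs of loops which meet $D\setminus U'$ and avoid $U$. The remainder in the component containing $U$ is a multichordal $\CLE_\kappa$. It consists of finitely many non-crossing chords, and of independent $\CLE_\kappa$'s in their complementary components.
\item The laws of $\Upsilon\cap K$ in two domains containing $K$ are mutually absolutely continuous.
\item Consider a multichordal $\CLE_\kappa$ with a given link pattern. Let $\mathcal I$ be a nonempty set of boundary arcs of the same parity. Let $\Upsilon_{\mathcal I}$ be the closure of the union of the gaskets in those faces of the link pattern which contain an arc of $\mathcal I$. Then the law of $\Upsilon_{\mathcal I}\cap K$ is absolutely continuous with respect to that of $\Upsilon\cap K$.
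\end{enumerate}
Suppose that such a sequence exists. By scaling and (2), one exists for every square in every domain. Choose $s<2-\alpha_4$ with $2-s-\alpha<\gamma$.

The double points of $\SLE_\kappa$ have Hausdorff dimension $2-\alpha_4$, while its boundary points have the smaller dimension $2-8/\kappa$ \cite[Theorem~1.1 and Corollary~1.7]{MW}. So with positive probability some loop has a set of double points in $D$ of dimension greater than $s$. The two visits to such a point lie on different chords in (1), provided that $U$ contains the point and $U'$ is small. There are countably many rational discs. Hence there are a multichordal law, a square $Q$ in its domain, and two chords whose intersection in $Q$ has dimension greater than $s$ with positive probability. Any chord separating these two passes through their common points. So we may assume that they bound a common face.

Let $I_1,I_2$ be arcs in the faces on their other sides. These arcs have the same parity. Put $A_i=\Upsilon_{\{I_i\}}$. Then $A_i$ contains the $i$th chord, and $A_1\cap A_2$ lies in the union of the chords, which has dimension $1+\kappa/8<d$. Write $\mu_\delta(Q;A)=\delta^{-\alpha}|(A\cap Q)^\delta|$, and consider
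\[ O_\delta=\mu_\delta(Q;A_1)+\mu_\delta(Q;A_2)-\mu_\delta(Q;A_1\cup A_2)=\delta^{-\alpha}|(A_1\cap Q)^\delta\cap(A_2\cap Q)^\delta|. \]
Let $N$ be a finite union of dyadic squares whose interior contains $A_1\cap A_2\cap Q$. For small $\delta$ the set on the right is contained in $(A_1\cap N)^\delta$. By (3), the gasket measure of $A_1$ is defined and does not charge $A_1\cap A_2$. Letting $N$ decrease, we see that $O_\delta\to0$ almost surely.

By (3) and our assumption, each of the three terms of $O_\delta$ equals its limit up to $o(\delta^\gamma)$ in probability along a common sequence. Hence $O_\delta=o(\delta^\gamma)$ in probability along this sequence. But with positive probability,
\[ O_\delta\ge\delta^{-\alpha}|(A_1\cap A_2\cap Q)^\delta|\ge\delta^{2-s-\alpha} \]
for all small $\delta$. This is a contradiction.
\end{proof}

\section{The central limit theorem}\label{sec:clt}

\subsection{A law of large numbers}

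Let $\p_m$ be the law of the killed angle process with initial measure $m$. On $\{\tau_z(\delta)<\infty\}$, let $\theta^{z,\delta}$ be the angle process of $z$ after $\tau_z(\delta)$, in radial time. For $\kappa=4$ we keep its sign, and reflect so that it starts positive.

\begin{lemma}\label{le:lln}
For each $\Xi\in L^1(\p_m)$ there is a constant $c(\Xi)$ such that for every step function $f$,
\[ \delta^{-\alpha}\int f(z)\one_{\tau_z(\delta)<\infty}\,\Xi(\theta^{z,\delta})\,dz\to c(\Xi)\mu(f)\quad\text{in }L^1. \]
\end{lemma}

\begin{proof}
By \eqref{eq:arm}, the $L^1$ norm of the left side is $O(\|\Xi\|_{L^1(\p_m)})$. So it suffices to treat a family of $\Xi$ with dense span. By martingale representation we can take the functionals $\phi_j(\theta_0)$, and $\int_0^TH_s\,dB_s$ with $T<\infty$ and $H$ bounded and predictable. The former are covered by \eqref{eq:modes}. For the latter, $X(z)=\delta^{-\alpha}\one_{\tau_z(\delta)<\infty}\Xi(\theta^{z,\delta})$ is centered, and its integrand is $\lesssim\delta^{-\alpha}P_t(z)\one\{e^{-T}\delta\le r_t(z)\le\delta\}$. By Harnack's inequality $X$ has a positive order. So the limit is $0$ by \eqref{eq:L2}.
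\end{proof}

\subsection{Proof of Theorem~\ref{th:clt}}

Let $\kappa\in(\kappa_1,\kappa_2)$. By \eqref{eq:smooth} and the Cram\'er--Wold device, it suffices to show for each step function $f$ that, jointly with $\Upsilon$,
\[ \delta^{-d/2}(\wt\mu_\delta(f)-\mu(f))\to\sigma\mu(f^2)^{1/2}\mathcal N \]
in law, where $\mathcal N$ is an independent standard Gaussian. Fix $\eps\in(0,1)$, on which constants may depend until the last step. Let
\[ A_z=\Phi_{z,\delta}-\eps^{-\alpha}\Phi_{z,\eps\delta},\qquad X(z)=\delta^{-\alpha}A_z. \]
By Lemma~\ref{le:order}, $X$ has an order $\gamma>d/2$. Hence
\[ \delta^{-d/2}\big(\wt\mu_\delta(f)-\wt\mu_{\eps\delta}(f)\big)=o(1)+\int u_t\,dB_t,\qquad u_t=\delta^{-d/2}\int f(z)\xi_t(z)\,dz. \]
By \eqref{eq:L2} and \eqref{eq:tip},
\begin{equation}\label{eq:loc}
\Big\|\int_K|\xi(z)|\,dz\Big\|\lesssim\delta^{d/2},\qquad\Big\|\int_{K\setminus B(\eta,R\delta)}|\xi(z)|\,dz\Big\|=o_R(1)\,\delta^{d/2}.
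\end{equation}

\emph{Step 1: the quadratic variation converges.} We show that there is a constant $\sigma_\eps\geq0$, depending only on $\eps$ and $\kappa$, such that
\begin{equation}\label{eq:qv}
\int u_t^2\,dt\to\sigma_\eps^2\mu(f^2)\quad\text{in }L^1.
\end{equation}
Expand $u_t^2$ as an integral over pairs $z,z'$. If $|z-z'|\ge2R\delta$, then one of the points is outside $B(\eta_t,R\delta)$. By \eqref{eq:loc} these pairs contribute $o_R(1)$ in $L^1$. For the other pairs we can replace $f(z')$ by $f(z)$ at a cost $O(R^3\delta)$, since $\|\xi(z)\|^2\lesssim\delta^{-\alpha}$. So up to $o_R(1)$, the left side of \eqref{eq:qv} equals
\begin{equation}\label{eq:diag}
\delta^{-\alpha}\int f(z)^2\langle A_z,A_z'\rangle\,dz,\qquad A_z'=\delta^{-2}\int_{B(z,2R\delta)}A_{z'}\,dz'.
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the total covariation of the martingales closed by the two variables.

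Fix $R$, let $L\gg R$, and let $\tau=\tau_z(L\delta)$. The variables $A_z$ and $A'_z$ are bounded, and they vanish unless $r(z)$ reaches $C\delta$, where $C$ depends on $R$. Their conditional expectations at time $\tau$ are therefore $O(L^{-\alpha})\one_{\tau<\infty}$. By the Kunita--Watanabe inequality, the covariation accumulated before $\tau$ has $L^1$ norm $O(\delta^\alpha L^{-\alpha})$.

On $\{\tau<\infty\}$, the gasket near $z$ is the image of a gasket in $\D$ under the map $F$ of the state at time $\tau$. Define $\widehat A_z$ and $\widehat A_z'$ like $A_z$ and $A_z'$, but with $F$ replaced by $u\mapsto z+L\delta u$. By Lemma~\ref{le:lip}, this changes each variable by $O(1/L)$, and only on an event of probability $O(\delta^\alpha)$. So the covariation after $\tau$ changes by $O(\delta^\alpha/L)$ in $L^1$.

The martingale of $\widehat A_z$ moves only when $z$ is active. At these times both martingales are determined by the branch to $z$ after $\tau$, mapped to $\D$. By scaling, rotation and reflection invariance, their covariation after $\tau$ equals $\Xi(\theta^{z,L\delta})$. Here $\Xi\in L^1(\p_m)$ depends only on $\kappa,\eps,R,L$. By Lemma~\ref{le:lln}, the upper limit as $\delta\to0$ of the $L^1$ distance between \eqref{eq:diag} and $L^\alpha c(\Xi)\mu(f^2)$ is $O(L^{-\alpha})$. Letting $L\to\infty$ and then $R\to\infty$, we see that these constants converge and that \eqref{eq:qv} holds.

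\emph{Step 2: finitely many stages are negligible.} Fix $n$, and let $\Gamma_n\subseteq\Upsilon$ be the union of the first $n$ branches. Let $\varrho$ be the first time that the tip is within distance $R\delta$ of $z$. Since $|X(z)|\lesssim\delta^{-\alpha}$, we have $\E\int_{\varrho\wedge T_n}^{T_n}\xi_t(z)^2dt\lesssim\delta^{-2\alpha}\p[\varrho<T_n]$. By \eqref{eq:loc} and Cauchy--Schwarz,
\[ \E\int_0^{T_n}u_t^2\,dt\lesssim o_R(1)+R^2\,\E\big[\delta^{-\alpha}|K\cap\Gamma_n^{2R\delta}|\big]. \]
The set $\Gamma_n\cap K$ is compact and has dimension less than $d$, so it is $\mu$-null. Covering it by small dyadic squares shows that the variable in the last expectation tends to $0$ almost surely. It is bounded in $L^2$ by Theorem~\ref{th:rate}. Hence $\int_0^{T_n}u_t^2\,dt\to0$ in $L^1$.

\emph{Step 3: Gaussian limit for fixed $\eps$.} By the Dambis--Dubins--Schwarz theorem,
\[ \int u_t\,dB_t=B^\delta\Big(\int u_t^2\,dt\Big) \]
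for a Brownian motion $B^\delta$. Its increments after time $\int_0^{T_n}u_t^2\,dt$ are independent of $\CF_{T_n}$, and this time tends to $0$ by Step~2. The $\sigma$-algebras $\CF_{T_n}$ together determine $\Upsilon$ and $\mu$. So $(B^\delta,\Upsilon,\mu(f^2))$ converges in law, and in the limit the Brownian motion is independent of the other two variables. By \eqref{eq:qv}, $\int u_t\,dB_t$ converges to $\sigma_\eps\mu(f^2)^{1/2}\mathcal N$, jointly with $\Upsilon$.

\emph{Step 4: letting $\eps\to0$.} By \eqref{eq:rate}, $\delta^{-d/2}\|\wt\mu_{\eps\delta}(f)-\mu(f)\|_{L^2}\le C\eps^{d/2}$, with $C$ independent of $\eps$. Together with \eqref{eq:qv}, this shows that $\sigma_\eps\E[\mu(f^2)]^{1/2}$ is within $C\eps^{d/2}$ of both the upper and the lower limit of $\delta^{-d/2}\|\wt\mu_\delta(f)-\mu(f)\|_{L^2}$. Hence $\sigma_\eps$ converges to a finite limit $\sigma$, and $\sigma>0$ by Lemma~\ref{le:lower}. The same bound allows us to let $\eps\to0$ in Step~3. This proves Theorem~\ref{th:clt}. \qed

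\begin{thebibliography}{XCZSD}
\bibitem[AK]{AK} T.~Alberts and M.~J.~Kozdron. Intersection probabilities for a chordal SLE path and a semicircle. arXiv:0707.3163.
\bibitem[AMY]{AMY} V.~Ambrosio, J.~Miller and Y.~Yuan. Multiple SLE$_\kappa$ from CLE$_\kappa$. arXiv:2503.08958.
\bibitem[CCH]{CCH} P.~H.~A.~Charmoy, D.~A.~Croydon and B.~M.~Hambly. Central limit theorems for the spectra of classes of random fractals. arXiv:1503.06028.
\bibitem[IKM]{IKM} A.~Iksanov, K.~Kolesko and M.~Meiners. Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. arXiv:2109.00867.
\bibitem[JN]{JN} S.~Janson and R.~Neininger. The size of random fragmentation trees. arXiv:math/0609350.
\bibitem[LR]{LR} G.~F.~Lawler and M.~A.~Rezaei. Minkowski content and natural parameterization for the Schramm--Loewner evolution. \emph{Ann. Probab.} 43, 2015.
\bibitem[LSW]{LSW} G.~F.~Lawler, O.~Schramm and W.~Werner. One-arm exponent for critical 2D percolation. \emph{Electron. J. Probab.} 7, 2002.
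\bibitem[MS]{MS} J.~Miller and L.~Schoug. Existence and uniqueness of the conformally covariant volume measure on conformal loop ensembles. arXiv:2201.01748.
\bibitem[MSW]{MSW} J.~Miller, S.~Sheffield and W.~Werner. CLE percolations. \emph{Forum Math. Pi} 5, 2017.
\bibitem[MSWi]{MSWi} J.~Miller, N.~Sun and D.~B.~Wilson. The Hausdorff dimension of the CLE gasket. \emph{Ann. Probab.} 42, 2014.
\bibitem[MW]{MW} J.~Miller and H.~Wu. Intersections of SLE paths: the double and cut point dimension of SLE. arXiv:1303.4725.
\bibitem[MY]{MY} J.~Miller and Y.~Yuan. Minkowski content construction of the CLE gasket measure. arXiv:2604.13845.
\bibitem[NW]{NW} \c{S}.~Nacu and W.~Werner. Random soups, carpets and fractal dimensions. \emph{J. Lond. Math. Soc.} 83, 2011.
\bibitem[RS]{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.
\bibitem[She]{She} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147, 2009.
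\bibitem[SSW]{SSW} O.~Schramm, S.~Sheffield and D.~B.~Wilson. Conformal radii for conformal loop ensembles. \emph{Comm. Math. Phys.} 288, 2009.
\bibitem[SW]{SW} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.} 176, 2012.
\bibitem[SXZ]{SXZ} X.~Sun, S.~Xu and Z.~Zhuang. Annulus crossing formulae for critical planar percolation. arXiv:2410.04767.
\bibitem[XCZSD]{XCZSD} Y.~Xu, T.~Chen, Z.~Zhou, J.~Salas and Y.~Deng. Correction-to-scaling exponent for percolation and the Fortuin--Kasteleyn Potts model in two dimensions. arXiv:2411.12646.
\bibitem[Zif]{Ziff} R.~M.~Ziff. Correction-to-scaling exponent for two-dimensional percolation. arXiv:1101.0807.
\end{thebibliography}

\end{document}
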